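\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cF}{{\cal F}}
\newcommand{\lc}{{\rm lc}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\stmt}[2]{\begin{itemize}\item[]{\bf #1:} #2\end{itemize}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{Pseudo-Supersymmetry and the Reality of the Spectrum for Arbitrary Complex Potentials with Compact Resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a one-dimensional Schr\"odinger operator with a continuous complex potential and a compact resolvent has a real spectrum if and only if it is a norm-resolvent limit of finite Darboux transforms of Hermitian Schr\"odinger operators. We assume neither diagonalizability, nor $PT$-symmetry, nor any analyticity or growth condition. Each approximant has a local potential and a bounded positive metric, and is linked to its Hermitian partner by differential supercharges. Two operators of this class with real spectra are isospectral if and only if the Hermitian partners can be chosen to be the same. The results apply to the imaginary cubic oscillator, which has no bounded invertible positive metric. The main tool is a construction of tridiagonal matrices that are close to diagonal ones with complex entries and yet have a real spectrum.
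\end{abstract}

\section{Introduction}

Darboux transformations of real potentials are a standard source of complex potentials with a real spectrum \cite{cjt,acdi}. In \cite{m}, Mostafazadeh placed these constructions in the framework of pseudo-supersymmetry. He showed that isospectral diagonalizable pseudo-Hermitian Hamiltonians are pseudo-superpartners. Earlier he had shown that a diagonalizable Hamiltonian with a discrete spectrum is similar to a Hermitian operator exactly when its spectrum is real \cite{m2}. These results suggest that the Darboux method might account for \emph{every} complex potential with a real discrete spectrum. The purpose of this article is to prove this in a precise form.

Two obstacles separate this statement from the results of \cite{m,m2}. First, the intertwiners of \cite{m} are assembled from eigenprojections. They need not be differential operators, and the Hermitian partner need not have a local potential. Second, the required basis of eigenvectors often does not exist. The operator $-d^2/dx^2+ix^3$ has a real spectrum \cite{bb,ddt,shin}, but it is not similar to any Hermitian operator \cite{sk}. It is therefore also outside the extension of the theory to Riesz bases of Jordan chains \cite{imm}. This example shows that a general statement has to involve a limit.

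We call $h=-d^2/dx^2+U$ in $L^2(\R)$ a \emph{parent} if $U$ is real and smooth, and near each of $\pm\infty$ is a quadratic polynomial with positive leading coefficient. Let $\phi=(\phi_1,\dots,\phi_m)^T$ consist of real orthonormal eigenfunctions of $h$, let $C$ be a complex diagonal matrix, and put
\be
\Gamma(x):=\int_{-\infty}^x\phi\,\phi^T,\qquad \tau(x):=\det[1+\Gamma(x)C].
\label{tau}
\ee
If $\tau$ has no zero on $(-\infty,\infty]$, we call
\be
-\frac{d^2}{dx^2}+U-2(\log\tau)''
\label{darb}
\ee
a \emph{Darboux transform} of $h$. For a continuous $V:\R\to\C$, we let $H=-d^2/dx^2+V$ act on its maximal domain in $L^2(\R)$. Our main results are the following.

\stmt{Theorem~1}{Suppose that $H$ has a compact resolvent. Then the following are equivalent.
\begin{enumerate}
\item The spectrum of $H$ is real.
\item There are parents $h_n$ and Darboux transforms $H_n$ of $h_n$ such that $H_n\to H$ in the norm-resolvent sense.
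\end{enumerate}
In this case one can also arrange that the potentials of $H_n$ converge to $V$ in $L^2_{\rm loc}(\R)$.}

\stmt{Theorem~2}{Suppose that $H$ and $H'$ have compact resolvents and real spectra. They have the same eigenvalues with the same algebraic multiplicities if and only if the approximants $H_n\to H$ and $H'_n\to H'$ of Theorem~1 can be chosen with the same parents $h_n$.}

The closest earlier results known to us concern regular problems on a finite interval. There, isospectral potentials are reached by changing norming constants \cite{pt}, and inverse spectral theory extends to complex potentials \cite{mar,but}. These results do not pass to the line by truncation, because a truncated operator generally has nonreal eigenvalues of large modulus. In abstract operator theory one removes such eigenvalues by changing the diagonal of a triangular form of the resolvent, but this destroys locality. We remove them by attaching a long chain of potential wells. The chain has a small resolvent, but is so far from normal that it moves these eigenvalues onto the real axis.

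The article is organized as follows. In Section~2 we review Darboux transforms and their pseudo-supersymmetry. In Section~3 we construct the chain as a tridiagonal matrix. In Section~4 we reduce the problem to spectral data on an interval, and in Section~5 we remove the nonreal eigenvalues. In Section~6 we return to the line and prove Theorems~1 and~2. Section~7 treats the imaginary cubic oscillator, and Section~8 contains our concluding remarks.

Throughout, $(f,g):=\int fg$ is the bilinear pairing, $A^T$ is the corresponding transpose, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

\section{Darboux Transforms and Local Supercharges}

With the notation (\ref{tau}), define
\be
\cF f:=f+\phi^TC(\phi,f),\qquad
(Lf)(x):=f(x)-\phi(x)^TC[1+\Gamma(x)C]^{-1}\int_{-\infty}^x\phi f .
\label{L}
\ee
The kernel $K$ of $L-1$ is a Hilbert--Schmidt Volterra kernel, so $L$ has a bounded inverse. It solves the Gelfand--Levitan equation, which says that $L\cF-1$ has its kernel in $y>x$. The same is then true of $L\cF L^T-1$. Since this operator is symmetric, it vanishes:
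\be
L\cF L^T=1 .
\label{LFL}
\ee
Let $H_C$ denote the operator (\ref{darb}). We have $K(x,x)=-(\log\tau)'$, and the classical double commutation calculation \cite{am,gt}, which does not use the reality of $C$, gives $H_CLf=Lhf$ for $f$ in the domain of $h$. As $(\log\tau)''$ is bounded, $H_C$ and $h$ have a common resolvent point. Therefore
\be
H_C=LhL^{-1},\qquad H_C^{-1}=Lh^{-1}\cF L^T\quad\mbox{if $h$ is invertible.}
\label{sim}
\ee

In particular $H_C$ has a real simple spectrum, and it is pseudo-Hermitian with respect to the bounded, invertible, positive metric $\eta=(LL^\dagger)^{-1}$. Let $p$ be the monic polynomial whose zeros are the eigenvalues $\lambda_j$ of the $\phi_j$. Since $\int_{-\infty}^x\phi_j(h-\lambda_j)f=\phi_j'f-\phi_jf'$, the operator $D:=Lp(h)$ is a differential operator of order $2m$. Its pseudo-adjoint $D^\sharp=D^\dagger\eta=p(h)L^{-1}=p(h)L^T$ is its transpose, and
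\[
Dh=H_CD,\qquad D^\sharp D=p(h)^2,\qquad DD^\sharp=p(H_C)^2 .
\]
This is a polynomial version of the pseudo-superalgebra of \cite{m}, with local supercharges.

\section{Nearly Diagonal Chains with a Real Spectrum}

By a \emph{Jacobi matrix} we mean a complex symmetric tridiagonal matrix $J$ with nonzero off-diagonal entries. We denote its diagonal entries by $b_0,\dots,b_N$ and the \emph{squares} of its off-diagonal entries by $a_1,\dots,a_N$. The characteristic polynomials $P_k$ of its leading $k\times k$ blocks satisfy $P_{k+1}=(z-b_k)P_k-a_kP_{k-1}$. They are orthogonal for the functional
\[
\gamma(F):=F(J)_{00}=\frac1{2\pi i}\oint \frac{F\,q}{P_{N+1}}\,dz,\qquad\mbox{and}\quad \gamma(P_k^2)=a_1\cdots a_k .
\]
Here $q$ is monic of degree $N$ and coprime to $P_{N+1}$. The $a_k$ and $b_k$ depend continuously on the moments of $\gamma$. Hence, replacing $P_{N+1}$ in this integral by a nearby monic polynomial gives a nearby Jacobi matrix with that characteristic polynomial. We call this \emph{unfolding}.

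Our building block is the matrix $J_N$ with
\be
b_k=\frac{2k}{N}-1,\qquad a_k=-\frac{k(N+1-k)}{N^2}.
\label{JN}
\ee
Up to scale and basis, it is the spin-$N/2$ Hamiltonian at the exceptional point studied in \cite{ggkn}. Consider the Pad\'e numerators of $e^w$,
\[
f_k(w):=\sum_{j=0}^k\binom kj\frac{(N-j)!}{N!}\,w^j,\qquad 0\le k\le N .
\]
Comparing coefficients gives $|f_k(w)|\le e^{|w|}$, $wf_k''-(N+w)f_k'+kf_k=0$, and
\be
k(f_k-f_{k-1})=wf_k',\qquad (N-k)(f_{k+1}-f_k)=w(f_k-f_k')\quad(k<N).
\label{contig}
\ee
These identities and $f_N-f_N'=w^N/N!$ show that, for $J_N$,
\be
P_k(z)=\frac{N!}{(N-k)!\,N^k}f_k(Nz)\quad(k\le N),\qquad P_{N+1}(z)=z^{N+1}.
\label{Pk}
\ee
So $J_N$ is nilpotent. The $f_k$ are known to have no zeros in a disc of radius proportional to $N$ \cite{sv}. We need the following ratio asymptotics.

\stmt{Lemma~1}{Uniformly for $0\le k<N$ and $|z|\le1/40$, we have $f_{k+1}(Nz)/f_k(Nz)=u(k/N,z)+o(1)$ as $N\to\infty$. The function $u$ is continuous, nonzero, positive for real $z$, and satisfies
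\be
z=(1-t)(u-1)+t(1-1/u),\qquad u=u(t,z).
\label{prof}
\ee}

\pf Put $t=k/N$ and $(f_k'/f_k)(Nz)=\sum y_jz^j$. The differential equation gives $y_0=t$ and
\[
(1-j/N)\,y_j=\sum_{i<j}y_iy_{j-1-i}-y_{j-1}.
\]
For $j\le N/2$ these coefficients are majorized by those of the solution of $Y=1+2z(Y^2+Y)$, and $Y(1/12)=2$. Let $f^*:=\exp(N\int_0^z\sum_{j\le N/2}y_jz^j)$. For $|z|\le1/12$ we have $|\log f^*|\le2N|z|$, and $f_k(Nz)-f^*$ vanishes at $0$ to an order greater than $N/2$. By the Schwarz lemma,
\[
|f_k(Nz)/f^*-1|\le 2e^{N/6+N/18}\,3^{-N/2}\qquad(|z|\le1/36),
\]
which is exponentially small. Hence $(f_k'/f_k)(Nz)=y(t,z)+o(1)$ for $|z|\le1/40$. Here $y$ is the series obtained by replacing $j/N$ with $0$, so $|y|\le2$ and $zy^2-(1+z)y+t=0$.

Now use the second identity in (\ref{contig}) for $t<1/2$ and the first for $t\ge1/2$. They give the limits $1+z(1-y)/(1-t)$ and $(1-zy/t)^{-1}$, respectively. The quadratic equation shows that these two expressions agree for $0<t<1$. This yields (\ref{prof}) and $|u-1|\le6|z|$. \qed

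The next lemma moves the whole spectrum of a given matrix by appending a chain to it.

\stmt{Lemma~2}{Let $J$ be an $n\times n$ Jacobi matrix whose only eigenvalue is $\lambda$. Let $c\ne\lambda$ be such that $(\lambda-c)^2$ is real, and let $\delta>0$, $\theta\in\R$. There is a larger Jacobi matrix $\tilde J$ whose only eigenvalue is $c$, such that
\begin{enumerate}
\item[(a)] its leading $n\times n$ block is within $\delta$ of $J$, and $|\tilde a_n|<\delta$;
\item[(b)] $|\tilde b_k-c|$ and $|\tilde a_{k+1}|^{1/2}$ are at most $100|\lambda-c|$ for $k\ge n$;
\item[(c)] $\arg(\tilde a_1\cdots\tilde a_k)$ is within $\delta$ of $\theta+\pi\Z$ for $k\ge n$.
\end{enumerate}}

\pf The map $z\mapsto c+50(\lambda-c)z$ multiplies every $a_k$ by a real number, so we may assume that $c=0$ and $\lambda=1/50$. Put $g(z):=e^z/z$. As $g'(\lambda)\neq0$, the set $|g|=g(\lambda)$ is a smooth curve near $\lambda$. Choose distinct points $\lambda_1,\dots,\lambda_n$ on this curve, so close to $\lambda$ that
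\be
2\sum_j\max_t|\arg u(t,\lambda_j)|<\delta/2 .
\label{arg}
\ee
By unfolding we may replace $J$ by a nearby matrix with these eigenvalues. Let $q$ be the numerator in its functional $\gamma$. Fix $\vartheta\in\R$ and put $A_N:=e^{i\vartheta}g(\lambda)^N$. Since $\log g$ is conformal near $\lambda$, there are points $\zeta_j=\lambda_j+O(1/N)$ with
\be
g(\zeta_j)^N=A_N\lambda_jq(\lambda_j)[1+o(1)].
\label{tune}
\ee

We apply to $J_N$ the discrete Darboux (Christoffel) transformations at $\zeta_1,\dots,\zeta_n$. One such step at $\zeta$ goes as follows. Pass by a diagonal similarity to the form with ones above the diagonal, and subtract $\zeta$. Factor the result as ${\sf LU}$, with ${\sf L}$ unit lower bidiagonal and ${\sf U}$ upper bidiagonal. The new matrix is ${\sf UL}+\zeta$. With $\rho_k(z):=P_{k+1}(z)/P_k(z)$, this gives
\be
\hat a_k=a_k\frac{\rho_k(\zeta)}{\rho_{k-1}(\zeta)},\quad
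\hat b_k=\zeta-\rho_k(\zeta)-\frac{a_{k+1}}{\rho_k(\zeta)},\quad
\hat P_k=\frac{P_{k+1}-\rho_k(\zeta)P_k}{z-\zeta},
\label{chr}
\ee
where $a_{N+1}:=0$. Each step is defined for all but finitely many $\zeta$, and (\ref{tune}) leaves room to avoid these. The final matrix $\hat J$ is nilpotent. We take $\tilde J$ to be $\hat J$ with the order of the basis reversed, for large $N$.

\emph{The first $N-n+1$ sites of $\hat J$.} We claim that after $l$ steps, with $m=N-l$ and $t=k/N$,
\begin{align*}
&b_k=2t-1+o(1),\qquad a_k=-\frac{k(m+1-k)}{N^2}[1+o(1)]&&(k\le m),\\
&\rho_k(\zeta_j)=\frac{m-k}{N}[u(t,\lambda_j)+o(1)]&&(k<m,\ j>l),
\end{align*}
uniformly in $k$. For $l=0$ this is (\ref{JN}), (\ref{Pk}) and Lemma~1. The first line passes to $l+1$ by (\ref{chr}) and (\ref{prof}). The second passes to $l+1$ because
\[
\hat\rho_k(z)=\rho_k(z)\,\frac{\rho_{k+1}(z)-\rho_{k+1}(\zeta)}{\rho_k(z)-\rho_k(\zeta)},
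\]
and $u(t,\lambda_i)\ne u(t,\lambda_j)$ for $i\neq j$ by (\ref{prof}). This proves the claim, and with it (b).

By (\ref{chr}), one step multiplies a product $a_i\cdots a_{i'}$ by $\rho_{i'}(\zeta)/\rho_{i-1}(\zeta)$. So (\ref{arg}) shows that every product of consecutive $\hat a_k$ with $k\le N-n$ has its argument within $\delta/2+o(1)$ of $\pi\Z$.

\emph{The last $n$ sites of $\hat J$.} Let $\sigma(F):=F(J_N)_{NN}$, $\hat\sigma(F):=F(\hat J)_{NN}$ and $p:=\prod(z-\zeta_j)$. For any matrix $X$ we have $({\sf U}X{\sf L})_{NN}={\sf U}_{NN}X_{NN}$. Applying this at each step gives
\[
\hat\sigma(F)=\xi_N\,\sigma(F/p)
\]
with a constant $\xi_N$. By (\ref{JN}), $\sigma(F)\to F(1)$ for every polynomial $F$. On the other hand, $f_N(Nz)=e^{Nz}[1+o(1)]$ for $|z|\le1/40$. So (\ref{Pk}) and (\ref{tune}) give
\[
\sigma\Big(\frac1{\zeta_j-z}\Big)=\frac{P_N(\zeta_j)}{\zeta_j^{N+1}}=\frac{N!}{N^N}A_N\,q(\lambda_j)[1+o(1)],
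\]
which tends to infinity. Expanding $F/p$ in partial fractions and using $\hat\sigma(1)=1$, we find
\[
\xi_N=-\frac{N^N}{N!\,A_N}[1+o(1)]\to0,\qquad \hat\sigma(F)\to\gamma(F)
\]
for every polynomial $F$. Hence the leading $n\times n$ block of $\tilde J$ tends to $J$.

Since $\hat\sigma(pF)=\xi_N\sigma(F)$, the monic orthogonal polynomial $\tilde P_n$ of $\hat\sigma$ is $p+O(\xi_N)$. Therefore
\[
\tilde a_1\cdots\tilde a_n=\hat\sigma(p\tilde P_n)=\xi_N\Big[\prod_j(1-\lambda_j)+o(1)\Big].
\]
This proves (a). We choose $\vartheta$ so that the argument of this product tends to $\theta$, and (c) follows. \qed

We now iterate Lemma~2 along a path, as in Runge's pole-pushing argument. The result is a tridiagonal counterpart of Herrero's approximation of normal operators by nilpotent ones \cite{her}.

\stmt{Theorem~3}{Let $\Pi$ be a path of finitely many horizontal and vertical segments from $\lambda\notin\R$ to $c\in\R$. For all $\varepsilon,\delta>0$ and $\theta\in\R$ there is a Jacobi matrix $J$ such that
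\begin{enumerate}
\item its eigenvalues are real, simple, and within $\varepsilon$ of $c$;
\item every $b_k$ is within $\varepsilon$ of $\Pi$, and every $|a_k|<\varepsilon^2$;
\item $\|(J-\lambda)e_0\|<\delta$, where $e_0$ is the first basis vector;
\item every $\arg(a_1\cdots a_k)$, $k\ge1$, is within $\delta$ of $\theta+\pi\Z$.
\end{enumerate}}

\pf Divide $\Pi$ into horizontal and vertical steps shorter than $\varepsilon/100$. Start with the $1\times1$ matrix $(\lambda)$ and apply Lemma~2 once for each step. Conditions 2--4 are open, so they hold at every stage if the successive errors are small enough. The last matrix has the single eigenvalue $c$. Unfold it to distinct real eigenvalues. \qed

By condition 2, the off-diagonal part of $J$ has norm at most $2\varepsilon$. Hence
\be
\|(J-z)^{-1}\|\le[{\rm dist}(z,\Pi)-3\varepsilon]^{-1}\qquad\mbox{if }{\rm dist}(z,\Pi)>3\varepsilon,
\label{res}
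\ee
however large the size of $J$ is.

\section{Reduction to Spectral Data on an Interval}

Let $H$ have a compact resolvent and a real spectrum. After a real shift we may assume that $H$ is invertible. Fix $\Lambda>0$ such that $\pm\Lambda$ are not eigenvalues, and let $Q$ be the square $|{\rm Re}\,z|\le\Lambda$, $|{\rm Im}\,z|\le\Lambda$.

We recall some standard facts. The transpose of $H$ is the closed minimal operator. It is invertible along with $H$, so it equals $H$. Consequently the Wronskian of two elements of the domain vanishes at infinity, and every eigenvalue has geometric multiplicity one. Moreover, $(H-z)^{-1}$ has the kernel $\psi_-(x_<)\psi_+(x_>)$, where $\psi_\pm$ are solutions that are square integrable near $\pm\infty$, $x_<=\min(x,y)$ and $x_>=\max(x,y)$.

For a compact interval $I$ we consider operators $H_I=-d^2/dx^2+V_I$ with complex Robin conditions, $f'=\kappa_0f$ at the left end and $f'=-\kappa_1f$ at the right end. We extend $H_I^{-1}$ by zero to $L^2(\R)$ and put $\omega:=\kappa_0+\kappa_1+\frac12\int_IV_I$.

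\stmt{Lemma~3}{For every $\delta>0$ there is an interval $I\supset[-1/\delta,1/\delta]$ and an operator $H_I$ with continuous potential such that
\begin{enumerate}
\item $\|H_I^{-1}-H^{-1}\|<\delta$, and $|V_I-V|<\delta$ at distance more than $1$ from the ends of $I$;
\item $\omega=0$, and the eigenvalues of $H_I$ in $Q$ are real and simple.
\end{enumerate}
If $H$ and $H'$ are isospectral with multiplicities, then $I$ and the eigenvalues in $Q$ can be chosen to be the same for both.}

\pf Choose the ends of $I$ away from the zeros of $\psi_\pm$ at $z=0$. The compression of $H^{-1}$ to $L^2(I)$ is then the inverse of a Robin operator, and by compactness it tends to $H^{-1}$ in norm as $I\uparrow\R$. Add a constant $\beta$ to $\kappa_1$, and subtract from the potential a bump of integral $\beta$ close to the right end. This changes $\omega$ by $\beta/2$. As the bump narrows, the quadratic forms and hence the inverses converge to the original ones. So we have operators $H_I^0$ with $\omega=0$ and $(H_I^0)^{-1}\to H^{-1}$.

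Let $P$ be the Riesz projection of $H$ for $Q$, and let $n$ be its rank. If $n=0$ we are done. For a polynomial $p$, let $d_p(x)$ be the diagonal of the kernel of $p(H)P$. It is integrable. Taking residues in the third-order equation satisfied by the product $\psi_-\psi_+$ gives, in the sense of distributions,
\[
d_p'''-2Vd_p'-2(Vd_p)'=-4d_{zp}' .
\]
So the polynomials with $d_p=0$ form an ideal. Suppose that it contains a nonzero polynomial of degree less than $n$. Then it contains one for which $p(H)P$ has the kernel $\psi(x)\psi(y)$, with $\psi$ an eigenfunction. This gives $\psi^2=0$, which is absurd. Thus $d_1,d_z,\dots,d_{z^{n-1}}$ are linearly independent. Being integrable, they are also independent modulo constants.

For a small continuous $v$ of compact support and integral zero, let $\Sigma(v)\in\C^n$ consist of the first $n$ power sums of the eigenvalues of $H+v$ in $Q$. The differential of its $k$-th component at $0$ is $k\int v\,d_{z^{k-1}}$. Hence $\Sigma$ is biholomorphic near $0$ on a suitable $n$-dimensional space of such $v$. The corresponding maps for $H_I^0+v$ converge to $\Sigma$ uniformly near $0$. Choose $n$ distinct real numbers close to the eigenvalues of $H$ in $Q$. For all large $I$, there is then a small $v$ for which they are exactly the eigenvalues of $H_I:=H_I^0+v$ in $Q$. The same numbers can be used for $H'$. \qed

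We translate $I$ to $[0,\ell]$ and describe operators by spectral data.

\paragraph{Spaces of entire functions.}
For $x\le\ell$, let $\cB_x$ be the space of functions $\int_0^xf(y)\cos(y\sqrt z)\,dy$ with $f\in L^2(0,x)$. Put $S(z):=\sqrt z\sin(\ell\sqrt z)$ and
\[
\cB^k:=\cB_\ell\oplus\{Sp:\ p\mbox{ a polynomial of degree}<k\},\qquad k\ge0 .
\]
For $F\in\cB^k$, $k\ge1$, let $\lc_kF$ be the coefficient of $z^{k-1}S$. By the Paley--Wiener theorem, the difference quotient
\[
BF:=\frac{F(z)-F(z_1)}{z-z_1}
\]
maps $\cB_x$ into itself and $\cB^{k+1}$ into $\cB^k$, for any $z_1$.

Let $\mu^0$ be the spectral measure of the free Neumann problem. Its atoms are the zeros $(\pi j/\ell)^2$, $j\ge0$, of $S$, and its weights are $2/\ell$ for $j\geq1$ and $1/\ell$ for $j=0$. Let $\mu=\sum_{\lambda\in Z}w_\lambda\delta_\lambda$ with $0\notin Z\subset\C$ and complex weights $w_\lambda\ne0$. We call $\mu$ \emph{admissible of excess $r\ge0$} if $\mu-\mu^0$ has finite support and $\mu$ has $r$ more atoms than $\mu^0$. There is then an entire function $W$, a rational multiple of $S$, with simple zeros exactly at $Z$. It lies in $\cB^{r+1}\setminus\cB^r$.

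Restriction to $Z$ is an isomorphism of $\cB^r$ onto $\ell^2(Z)$. Indeed, by Fourier cosine expansion it is Fredholm of index zero. If $F\in\cB^r$ vanishes on $Z$, its component in $\cB^0$ has a finite cosine series. Then $F/W$ is an entire rational function that vanishes at infinity, so $F=0$.

\paragraph{Frames.}
Let $\cH_r\subset L^2(0,\ell+r)$ consist of the functions that are constant on each cell $I_k:=(\ell+k-1,\ell+k)$, $1\le k\le r$. Let $e_k$ be the indicator of $I_k$. An operator on $\cH_r$ is \emph{triangular} if it preserves all $L^2(0,x)$, $x\le\ell$, and all $\cH_k$. A \emph{frame} is a linear map $T:\cH_r\to\cB^r$ with two properties:
\begin{itemize}
\item on $L^2(0,\ell)$, it is the cosine transform composed with $1+K$, where $K$ is triangular and Hilbert--Schmidt;
\item $Te_k\in\cB^k\setminus\cB^{k-1}$ for $1\le k\le r$.
\end{itemize}
Given $\mu$ and $T$, define symmetric operators $M$ and $M_1$ on $\cH_r$ by
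\[
(f,Mg)=\mu(Tf\,Tg),\qquad (f,M_1g)=\mu(z^{-1}\,Tf\,Tg).
\]
We call $\mu$ \emph{regular} if some frame $T_\mu$ has $M=1$, and we then write $R_\mu$ for its $M_1$. In this case the form $\mu(FG)$ is nondegenerate on every $\cB_x$ and $\cB^k$. The frame $T_\mu$ is unique up to the signs of the $T_\mu e_k$, because a Hilbert--Schmidt kernel on $(0,\ell)^2$ that is both upper and lower triangular vanishes. We call $\mu$ \emph{good} if it is regular and
\be
\arg\,(\lc_kT_\mu e_k)^2\in\frac\pi2+\pi\Z+\Big(-\frac\pi6,\frac\pi6\Big),\qquad 1\le k\le r .
\label{good}
\ee
This condition will keep the final potential free of singularities.

\stmt{Lemma~4}{If a frame $T$ has $\|M-1\|_2\le1/8$, then $\mu$ is regular, with
\[
T_\mu=T(1+K)^{-1},\qquad R_\mu=(1+K^T)^{-1}M_1(1+K)^{-1},
\]
where $K$ is triangular and $\|K\|_2\le2\|M-1\|_2$.}

\pf Let ${\cal U}$ take the triangular part of a kernel and halve its diagonal entries on the cells. The map $K\mapsto{\cal U}(M-1-K^TK)$ is a contraction of the ball $\|K\|_2\le2\|M-1\|_2$. Its fixed point satisfies $M=(1+K)^T(1+K)$. \qed

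\paragraph{Facts from inverse spectral theory.}
We use the following standard results for complex potentials on an interval \cite{mar,but}.

(F1) Let $\varphi(x,z)$ solve the equation of $H_I$ with $\varphi=1$ and $\varphi'=\kappa_0$ at $x=0$. Then $T_If:=\int f\varphi\,dx$ is a frame with $r=0$. There is a spectral functional $\mu_I$ for which this frame has $M=1$ and $M_1=H_I^{-1}$. An eigenvalue $\lambda$ of algebraic multiplicity $n$ contributes to $\mu_I(F)$ the residue of $Fq_\lambda/(z-\lambda)^n$ at $\lambda$, where $q_\lambda$ is a polynomial with $q_\lambda(\lambda)\ne0$.

(F2) Number the eigenvalues $\lambda_j$ from $j=0$, with multiplicity. For large $j$ they are simple and contribute $w_j\delta_{\lambda_j}$. If $\omega=0$, then the sequences $j(\sqrt{\lambda_j}-\pi j/\ell)$ and $j(w_j-2/\ell)$ are square summable. Consequently $\Omega_\mu(x):=(\mu-\mu^0)(\cos x\sqrt z)$ converges in $H^1(0,2\ell)$ for $\mu=\mu_I$.

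(F3) Let $\mu$ be admissible, or equal to $\mu_I$, and let $\mu(FG)$ be nondegenerate on every $\cB_x$. Consider the Gelfand--Levitan equation with kernel $\frac12[\Omega_\mu(x+y)+\Omega_\mu(x-y)]$. It yields a potential $V_\mu$ on $[0,\ell]$ and solutions $\varphi_\mu(x,z)$, with $\varphi_\mu(0,z)=1$, such that $f\mapsto\int f\varphi_\mu\,dx$ is a frame of $\cB^0$ with $M=1$. We have $V_{\mu_I}=V_I$, and $V_\mu\in L^2$ depends continuously on $\Omega_\mu\in H^1$. If $\mu$ is admissible, positive and supported on $\R$, then $V_\mu$ is real and smooth.

\stmt{Lemma~5}{There is a good admissible $\mu$ of excess zero whose atoms in $Q$ are the eigenvalues of $H_I$ in $Q$, and for which $\|R_\mu-H_I^{-1}\|$ and $\|V_\mu-V_I\|_{L^2}$ are as small as we wish.}

\pf Replace the terms of $\mu_I$ with $j\ge n$ by those of $\mu^0$, for large $n$. At each multiple eigenvalue, replace the denominator in (F1) by a nearby polynomial with simple zeros. The resulting $\mu$ is admissible of excess zero. By (F2), $\Omega_\mu-\Omega_{\mu_I}$ is small in $H^1$, and $(\mu-\mu_I)(z^{-1}\cos x\sqrt z)$ is uniformly small for $|x|\le2\ell$. So in the frame $T_I$, both $M-1$ and $M_1-H_I^{-1}$ have small Hilbert--Schmidt norm. Apply Lemma~4 and (F3). Condition (\ref{good}) is empty. \qed

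\section{Removing the Nonreal Eigenvalues}

The measure of Lemma~5 has finitely many nonreal atoms, all outside $Q$. We remove them one at a time.

\stmt{Lemma~6}{Let $\mu$ be good, and let $\delta>0$. One can either
\begin{enumerate}
\item[(a)] replace a given nonreal atom $\lambda\notin Q$ by finitely many real atoms outside $Q$, or
\item[(b)] add an atom at any given real point $\nu\notin Q\cup Z$,
\end{enumerate}
leaving all other atoms unchanged, so that the new measure $\mu'$ is good and
\[
\|R_{\mu'}-R_\mu\oplus A\|<\delta,\qquad \|V_{\mu'}-V_\mu\|_{L^2}<\delta .
\]
Here $A$ is a matrix acting on the new cells, and $\|A\|\le1/\Lambda$.}

\pf (a) Let $w:=w_\lambda$ and
\[
E(z):=\frac{W(z)}{W'(\lambda)(z-\lambda)} .
\]
Then $E(\lambda)=1$, and the zeros of $E$ are the other atoms. Join $\lambda$ to a real point by a path $\Pi$ of horizontal and vertical segments that avoids $Q$ and the other atoms. Fix $\varepsilon$ so that the $6\varepsilon$-neighborhood of $\Pi$ also avoids them. Fix a contour ${\cal C}$ in this neighborhood that surrounds $\Pi$ and stays at distance at least $4\varepsilon$ from it.

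Take $J$, of size $N+1$, from Theorem~3, with a small parameter $\delta'$ and a phase $\theta$ to be specified. By (\ref{res}), $\|J^{-1}\|\le1/\Lambda$, and $\|(J-z)^{-1}\|\le1/\varepsilon$ on ${\cal C}$. For $G$ holomorphic on and inside ${\cal C}$,
\be
G(J)e_0-G(\lambda)e_0=\frac1{2\pi i}\oint_{\cal C}\frac{G(z)}{z-\lambda}\,(z-J)^{-1}(J-\lambda)e_0\,dz=O(\delta')\max_{\cal C}|G| .
\label{cauchy}
\ee
Here and below, the implied constants do not depend on $\delta'$ or $N$. Define
\be
\mu':=\mu-w\delta_\lambda+wE^{-2}\gamma ,
\label{new}
\ee
where $\gamma(F)=F(J)_{00}$. This measure is admissible of excess $r+N$, and its new atoms are the eigenvalues of $J$.

Let $p_k$ be the polynomial of degree $k$ for which $p_k(J)e_0$ is the $k$-th basis vector of $\C^{N+1}$. The square of its leading coefficient is $(a_1\cdots a_k)^{-1}$. Identify the new cells with the vectors $v\in\C^{N+1}$ having $v_0=0$, and use the frame
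\[
T(f,v):=T_\mu f+w^{-1/2}E\sum_{k=1}^Nv_kp_k .
\]
Define maps from $\cH_r$ to $\C^{N+1}$ by
\[
\Theta f:=w^{1/2}(T_\mu f/E)(J)\,e_0,\qquad \Theta_0f:=w^{1/2}(T_\mu f)(\lambda)\,e_0 .
\]
Formula (\ref{cauchy}) expresses $\Theta-\Theta_0$ as an integral of rank-one operators, and gives $\|\Theta-\Theta_0\|_2=O(\delta')$. Since $E$ vanishes at the other atoms and $J$ is symmetric, the quadratic forms of $M$ and $M_1$ for $\mu'$ are
\begin{align*}
&(f,f)-(\Theta_0f)^T\Theta_0f+(\Theta f+v)^T(\Theta f+v),\\
&(f,R_\mu f)-\lambda^{-1}(\Theta_0f)^T\Theta_0f+(\Theta f+v)^TJ^{-1}(\Theta f+v).
\end{align*}
We have $e_0^Tv=0$ and $J^{-1}e_0=\lambda^{-1}e_0+O(\delta')$. Therefore
\[
\|M-1\|_2=O(\delta'),\qquad M_1=R_\mu\oplus A+O(\delta'),
\]
where $A$ is the compression of $J^{-1}$ to $v_0=0$. Lemma~4 now gives the regularity of $\mu'$ and the estimate for $R_{\mu'}$. By (\ref{cauchy}), $\Omega_{\mu'}-\Omega_\mu=O(\delta')$ in $C^1$, so (F3) gives the estimate for $V_{\mu'}$.

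Passing from $T$ to $T_{\mu'}$ multiplies each leading coefficient by $1+O(\delta')$. So (\ref{good}) persists on the old cells. On the $k$-th new cell, the squared leading coefficient of $T$ is a fixed nonzero constant divided by $a_1\cdots a_k$. Condition 4 of Theorem~3, with a suitable $\theta$, gives (\ref{good}) there.

(b) Put $\mu':=\mu+w\delta_\nu$, and extend $T_\mu$ by $Te_{r+1}:=w^{-1/2}W/W(\nu)$. Choose $\arg w$ so that the new squared leading coefficient is imaginary. As $|w|\to0$, we have $\|M-1\|_2\to0$ and $M_1\to R_\mu\oplus\nu^{-1}$. Conclude as before. \qed

\section{Construction of the Hermitian Parents}

It remains to realize a good measure with real support by an actual Schr\"odinger operator on the line. Let $Z\subset\R$ be its support and $r$ its excess. Fix any positive admissible measure $\mu^+$ with support $Z$ and weights $w_\lambda^+$.

By (F3) and the Gram--Schmidt process, $\mu^+$ is regular, with a real frame
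\[
T_+f=\int_0^{\ell+r}f(s)\Phi(s,z)\,ds .
\]
Here $\Phi=\varphi_{\mu^+}$ on $[0,\ell]$, and $\Phi$ is constant in $s$ on each cell. We use this formula for all $f\in L^2(0,\ell+r)$. The functions $\phi_\lambda:=(w_\lambda^+)^{1/2}\Phi(\cdot,\lambda)$, $\lambda\in Z$, form a real orthonormal basis of $\cH_r$. For $z\notin Z$, let $G(z)$ be the operator on $L^2(0,\ell+r)$ with kernel $\sum_\lambda\phi_\lambda(s)\phi_\lambda(s')/(\lambda-z)$.

The next lemma replaces each cell by a narrow well. It is modelled on the approximation of point masses in Krein's theory of strings \cite{kk}.

\stmt{Lemma~7}{There are parents $h_\beta$ with potential $V_{\mu^+}$ on $[0,\ell]$, and isometries $\iota_\beta:L^2(0,\ell+r)\to L^2(\R)$, such that
\[
\|(h_\beta-z)^{-1}-\iota_\beta G(z)\iota_\beta^T\|\to0\qquad(\beta\to0)
\]
for $z\notin Z$. The map $\iota_\beta$ is the identity on $L^2(0,\ell)$, and it rescales the cells onto disjoint intervals to the right of $\ell$, preserving their order.}

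\pf Fix a real $z_1<\min Z$. On $Z$, every $F\in\cB^r$ satisfies
\[
\frac{F}{z-z_1}=BF-F(z_1)\frac{BW}{W(z_1)} .
\]
Define $\psi_-:=\Phi(\cdot,z_1)$, and define $\psi_+\in\cH_r$ by $T_+\psi_+=-BW/W(z_1)$. Then on $\cH_r$,
\[
G(z_1)f=T_+^{-1}BT_+f+(\psi_-,f)\psi_+ .
\]
The first term is triangular and maps $e_k$ into $\cH_{k-1}$. By symmetry, the kernel of $G(z_1)$ is therefore $\psi_-(s_<)\psi_+(s_>)$.

By variation of constants, the first term has the kernel $-c(x,y)$ for $y<x\le\ell$, where $x$ is the variable of integration. Here $c(\cdot,y)$ is the solution at energy $z_1$ with value $0$ and slope $1$ at $y$. Symmetry gives $\psi_-(x)\psi_+(y)-\psi_+(x)\psi_-(y)=c(x,y)$. So $\psi_+$ is a solution on $[0,\ell]$, and $Y:=\psi_+/\psi_-$ satisfies $Y'=-\psi_-^{-2}$ there.

Now we use that $G(z_1)$ is positive definite on $\cH_r$. Its diagonal $\psi_-^2Y$ is nonnegative. So $\psi_-$ has no zero on $[0,\ell]$, since $Y$ would tend to $-\infty$ at the first one. On the cells the diagonal is positive, and we choose the signs of the frame so that $\psi_->0$ there too. The $2\times2$ minors show that $Y$ is nonincreasing. Let $\Delta_0,\dots,\Delta_r\ge0$ be its drops at $\ell,\dots,\ell+r$, where the last drop is to the value $0$.

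Define a positive function $\psi$ on $\R$ as follows. On $[0,\ell]$ it equals $\psi_-$. To the right of $\ell$, place $2r+1$ consecutive intervals of length $\beta$, ending at a point $x_1$. They are alternately \emph{gaps}, numbered $0,\dots,r$, and \emph{wells}, numbered $1,\dots,r$. Put
\[
\psi^{2}=\frac{\beta}{\Delta_k+\beta}\ \mbox{ on gap }k,\qquad
\psi^2=\frac{(\psi_-|_{I_k})^2}{\beta}\ \mbox{ on well }k .
\]
Put $\psi=e^{-x^2/\beta^2}$ for $x<0$, and $\psi=e^{(x-x_1)^2/\beta^2}$ for $x>x_1$. Let $\iota_\beta$ rescale $I_k$ onto well $k$. Consider the kernel
\be
\psi(x)\psi(y)\int_{\max(x,y)}^\infty\psi^{-2} .
\label{green}
\ee

On $[0,\ell]$ and on the wells, the integral in (\ref{green}) equals the corresponding value of $Y$ up to $O(\beta)$. The integral of $\psi^2$ over the gaps is $O(\beta)$. Rescaling the two tails by $\beta$ shows that they contribute $O(\beta)$ to the square of the Hilbert--Schmidt norm. The rescaled integrals converge, because their integrands decay like $|x|^{-3}$ after one integration. Hence (\ref{green}) differs from $\iota_\beta G(z_1)\iota_\beta^T$ by $o(1)$ in Hilbert--Schmidt norm.

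This remains true if we smooth $\psi$ on sufficiently short intervals outside $[0,\ell]$. Then $U_\beta:=z_1+\psi''/\psi$ is the potential of a parent $h_\beta$, and (\ref{green}) is the kernel of $(h_\beta-z_1)^{-1}$. The resolvent identity extends the convergence to all $z\notin Z$. \qed

\stmt{Lemma~8}{Let $\mu$ be good with support $Z$. For small $\beta$ there are Darboux transforms $H_\beta$ of $h_\beta$ whose potentials converge to $V_\mu$ locally uniformly on $(0,\ell)$, and such that
\[
\|H_\beta^{-1}-\iota_\beta X^TR_\mu X\iota_\beta^T\|\to0 .
\]
Here $X:L^2(0,\ell+r)\to\cH_r$ is the identity on $L^2(0,\ell)$, maps $L^2(I_k)$ into $\C e_k$, and has $\|X\|\le2$.}

\pf Let $\phi$ be the column of the finitely many $\phi_\lambda$ with $w_\lambda\ne w^+_\lambda$, and let $C:={\rm diag}(w_\lambda/w^+_\lambda-1)$. Define $\Gamma,\tau,\cF$ on $(0,\ell+r)$ by (\ref{tau}) and (\ref{L}), with lower limit of integration $0$. For all $f$, and for $g\in\cH_r$ in the first formula,
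\be
\mu(T_+f\,T_+g)=(f,\cF g),\qquad \mu(z^{-1}T_+f\,T_+g)=(f,G(0)\cF g).
\label{forms}
\ee

We first show that $\tau$ has no zero. For $x\le\ell$, $\tau(x)$ is the determinant of the compression of $\cF$ to $L^2(0,x)$. Likewise, $\tau(\ell+k)$ is the determinant of its compression to $\cH_k$. These are nonzero because $\mu$ is regular. The Schur complement formula gives
\[
d_k:=\frac{\tau(\ell+k)}{\tau(\ell+k-1)}=\Big(\frac{\lc_kT_+e_k}{\lc_kT_\mu e_k}\Big)^2 ,
\]
so $|\arg d_k|<2\pi/3$ by (\ref{good}). On $I_k$ the increment of $\Gamma$ has rank one. Therefore, with $t:=s-\ell-k+1$,
\be
\frac{\tau(s)}{\tau(\ell+k-1)}=1-t+d_kt,\qquad |1-t+d_kt|\ge\tfrac12(1-t+|d_k|t)>0 .
\label{affine}
\ee
Thus $L$ is defined by (\ref{L}) and satisfies (\ref{LFL}).

Next we compare $\tilde T:=T_+L^T$ with $T_\mu$. On $L^2(0,\ell)$, $\tilde T$ is a frame with $M=1$, by (\ref{forms}) and (\ref{LFL}). So it equals $T_\mu$ there. In particular $\varphi_\mu=L\Phi$, and $V_\mu=V_{\mu^+}-2(\log\tau)''$ on $[0,\ell]$.

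Let $f\in L^2(I_k)$, so that $\tilde Tf\in\cB^k$. For $g\in\cH_{k-1}$,
\[
\mu(\tilde Tf\,T_+g)=(f,L\cF g)=0,
\]
because $L\cF=(L^T)^{-1}$ preserves $L^2(0,\ell+k-1)$. Hence $\tilde Tf$ is a multiple of $T_\mu e_k$. Its leading coefficient is $(f,Le_k)\,\lc_kT_+e_k$, and on $I_k$ we have $Le_k=1-t\tau'/\tau=(1-t+d_kt)^{-1}$. It follows that $\tilde T=T_\mu X$, where
\[
Xf=(f,\chi_k)\,e_k\quad\mbox{for }f\in L^2(I_k),\qquad \chi_k:=\frac{d_k^{1/2}}{1-t+d_kt}.
\]
By (\ref{affine}), $\int|\chi_k|^2\le4$, so $\|X\|\le2$. The second formula in (\ref{forms}) now gives
\be
LG(0)\cF L^T=X^TR_\mu X .
\label{limit}
\ee

Finally, by Lemma~7, $h_\beta$ has real normalized eigenfunctions $\phi^\beta$ with $\phi^\beta-\iota_\beta\phi\to0$ in $L^2(\R)$. Form $\tau_\beta$, $L_\beta$, $\cF_\beta$ from $\phi^\beta$ and the same $C$. The matrix $\int_{-\infty}^x(\iota_\beta\phi)(\iota_\beta\phi)^T$ runs through the same values as $\Gamma$. Hence $\tau_\beta$ is bounded away from zero for small $\beta$, and
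\[
\|L_\beta-1-\iota_\beta(L-1)\iota_\beta^T\|_2\to0,\qquad \|\cF_\beta-1-\iota_\beta(\cF-1)\iota_\beta^T\|_2\to0 .
\]
Together with (\ref{sim}), Lemma~7 and (\ref{limit}), this gives the asserted convergence of $H_\beta^{-1}$. On compact subsets of $(0,\ell)$, the differential equation turns the $L^2$ convergence of $\phi^\beta$ into $C^1$ convergence. So the potentials converge there as well. \qed

\noindent{\bf Proof of Theorem~1:} An isolated nonreal eigenvalue persists under small norm perturbations of the resolvent, and every $H_n$ has a real spectrum. So 2 implies 1.

Conversely, let the spectrum of $H$ be real, and fix $\Lambda$ and $\delta$. Apply Lemma~3, then Lemma~5, and then Lemma~6(a) to each nonreal atom. We obtain a good measure $\mu$ with real support such that
\[
\|R_\mu-H_I^{-1}\oplus A\|<\delta,\qquad \|V_\mu-V_I\|_{L^2}<\delta .
\]
Here $A$ is a direct sum of matrices of norm at most $1/\Lambda$, so $\|A\|\le1/\Lambda$ however many atoms were removed. Apply Lemmas~7 and~8 with $\mu^+=|\mu|$. Since $X^T(H_I^{-1}\oplus0)X=H_I^{-1}$ and $\|X\|\le2$,
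\[
\limsup_{\beta\to0}\|H_\beta^{-1}-H^{-1}\|\le\frac4\Lambda+5\delta .
\]
Let $\Lambda\to\infty$ and $\delta\to0$, and choose $\beta$ small enough at each stage. The convergence of the potentials follows from Lemmas~3 and~8 and the bound on $V_\mu-V_I$. \qed

\noindent{\bf Proof of Theorem~2:} Darboux transforms of one parent are similar by (\ref{sim}), and norm-resolvent convergence preserves the total algebraic multiplicity in a small disc. This proves the `if' part.

For the converse, use Lemma~3 with the same $I$ and the same eigenvalues in $Q$ for $H$ and $H'$. The preceding proof gives two good measures with real supports. These supports agree in $Q$ and differ by finitely many points. By Lemma~6(b) we may add the missing points to each measure and keep the same estimates. Now apply Lemma~8 to both, with the same $\mu^+$ and hence the same parents. \qed

\section{Application: The Imaginary Cubic Oscillator}

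The operator $H=-d^2/dx^2+ix^3$ has a compact resolvent and a real spectrum \cite{ddt,shin}. Its eigenfunctions do not form a Riesz basis, and it has no positive metric that is bounded and boundedly invertible \cite{sk}. Theorem~1 and Section~2 give the following.

\stmt{Corollary}{There are smooth complex potentials $V_n\to ix^3$ in $L^2_{\rm loc}$ such that $H_n=-d^2/dx^2+V_n$ converges to $H$ in the norm-resolvent sense. Each $H_n$ has a real simple spectrum and a bounded invertible positive metric $\eta_n$. Each is intertwined by a differential operator with a Hermitian Hamiltonian having a real local potential.}

In particular, every eigenvalue and every spectral projection of the cubic oscillator is the limit of those of Darboux-generated Hamiltonians. The metrics necessarily degenerate, in the sense that $\|\eta_n\|\,\|\eta_n^{-1}\|\to\infty$. Otherwise a weak limit point of the normalized $\eta_n$ would be a bounded invertible positive metric for $H$. So the limit in Theorem~1 cannot be omitted.

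\section{Conclusion}

We have shown that, among Schr\"odinger operators on the line with a compact resolvent, those with a real spectrum are exactly the norm-resolvent limits of Darboux transforms of Hermitian ones. Within this class, isospectrality is equivalent to approximability from common Hermitian parents. These are local versions, free of any diagonalizability assumption, of the real-spectrum statements of \cite{m,m2}. They cover Jordan blocks, incomplete systems of root vectors, and empty spectra.

Our parents vary along the approximating sequence, and we do not claim that one parent suffices. We have not estimated the orders of the Darboux transformations, and the construction does not preserve $PT$-symmetry. The compactness of the resolvent enters through the truncation in Lemma~3, and the corresponding question for continuous spectra is left open.

\end{document}
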